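\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\NQ}{\mathit{NQ}}
\newcommand{\KVar}{K_0(\mathrm{Var}_k)}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\LL}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Span}{span}

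\begin{document}

\title[Punctual Quot schemes of the cusp]{Punctual Quot schemes of the cusp singularity,\\ one summand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Jiang proved that the generating series for the motives of the rank-$d$ punctual Quot schemes of the cusp $\{x^2=y^3\}$ is rational, and determined it for $d\leq 3$. They later established a closed formula for every $d$. We give a short, self-contained proof of the closed formula, and hence of rationality and the functional equation in all ranks, in the Grothendieck ring of varieties over an arbitrary field. The proof rests on one recursion, which removes a direct summand from the ambient module and comes from a unitriangular change of coordinates on a Schubert cell. Applied to the normalization, the recursion produces the denominator. Applied to the cusp itself, it replaces $t$ by $t^2$ in the numerator.
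\end{abstract}

\maketitle

\section{Introduction}

Counting the sublattices of a lattice by index tends to produce a rational function, and Quot schemes give a geometric form to such counts. Let $k$ be any field, and let $\LL=[\A^1]$ in the Grothendieck ring $\KVar$. For a $k$-point $p$ of a curve $X$, the \textbf{punctual Quot scheme} $\Quot_{d,n}(X,p)$ classifies the length-$n$ quotients of $\OO_X^{\oplus d}$ supported at $p$. We study the series
\[
Q^\mot_{d,X,p}(t):=\sum_{n\geq 0}[\Quot_{d,n}(X,p)]\,t^n\in\KVar[[t]].
\]
We write $(t;\LL)_d=(1-t)(1-\LL t)\cdots(1-\LL^{d-1}t)$, and $\qbinom{d}{j}$ for the Gaussian binomial coefficient, which is the motive of a Grassmannian.

At a smooth point the series is $1/(t;\LL)_d$, by the formulas of Solomon \cite{Sol} and Bifet \cite{Bif}. At a singular point of a reduced curve, the series for $d=1$ is rational \cite{BRV}, and it satisfies a functional equation in the Gorenstein case \cite{GS,PT}.

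Higher ranks at a singular point were first treated by Huang and Jiang \cite{HJ1}, for the cusp $\widehat\OO_{X,p}\cong R:=k[[T^2,T^3]]$. Their main theorem \cite[Theorem 1.6]{HJ1} says that
\[
\NQ^\mot_{d,X,p}(t):=(t;\LL)_d\,Q^\mot_{d,X,p}(t)
\]
is a polynomial for all $d$. For $d\leq 3$ it also gives this polynomial explicitly, together with a functional equation. The proof uses Gr\"obner strata and a stabilization argument, and the case $d=3$ requires a sum over $78$ orbits of strata. Write $S=k[[T]]$ for the normalization of $R$. The later work closest to ours is the following.
\begin{enumerate}
\item In \cite{HJ2}, Huang and Jiang prove rationality for all reduced curve singularities and compute the series of $y^2=x^n$ in all ranks. This includes the closed formula conjectured in \cite[Conjecture 1.9(a)]{HJ1}. Their tools are the fibers of the map $M\mapsto SM$, affine Grassmannians, Hall polynomials, and a $q$-series identity proved by Warnaar.
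\item In \cite{HJ3}, they refine the count for the cusp by the isomorphism type of the submodule. They deduce a formula for every ambient module $S^a\oplus R^b$.
\item Huang, Jiang and Oblomkov \cite{HJO} study all torus knot singularities. For point counts, Lynch \cite{Lyn} gives an effective rationality theorem over general orders by M\"obius inversion.
\end{enumerate}

\subsection{Main results}
We give a new proof of the following theorem. It contains \cite[Theorem 1.6]{HJ1}, and it has no restriction on $d$ in the functional equation.

\begin{theorem}[Huang--Jiang]\label{thm:main}
Let $k$ be any field and let $(X,p)$ be the cusp $\{x^2=y^3\}$. For every $d\geq 0$, we have in $\KVar[[t]]$
\begin{equation}\label{eq:main}
\NQ^\mot_{d,X,p}(t)=\sum_{j=0}^d\qbinom{d}{j}\LL^{dj}t^{2j}.
\end{equation}
In particular:
\begin{enumerate}
\item \textup{(Rationality)} The series $Q^\mot_{d,X,p}(t)$ is rational with denominator $(t;\LL)_d$, and its numerator has degree $2d$.\footnote{In \cite[Conjecture 1.4(b)]{HJ1} the degree is printed as $2\delta$, where $\delta=1$ for the cusp. The functional equation and the examples given there show that $2d\delta$ is meant.}
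\item \textup{(Functional equation)} We have $\NQ^\mot_{d,X,p}(t)=\LL^{d^2}t^{2d}\,\NQ^\mot_{d,X,p}(\LL^{-d}t^{-1})$.
\item For $d=0,1,2,3$, the numerators are respectively
\begin{gather*}
1,\qquad 1+\LL t^2,\qquad 1+(\LL^2+\LL^3)t^2+\LL^4t^4,\\
1+(\LL^3+\LL^4+\LL^5)t^2+(\LL^6+\LL^7+\LL^8)t^4+\LL^9t^6.
\end{gather*}
\end{enumerate}
\end{theorem}

\subsection{Methods and strategies}
For the cusp alone, the shortest proof of \eqref{eq:main} that we can extract from the works above has four steps. One passes from submodules of $R^d$ to submodules of the modules $S^r$, $r\leq d$, by stratifying according to the number of generators of the quotient. One then computes the fibers of $M\mapsto SM$, inserts the formula for a smooth point, and collapses the resulting double sum by a $q$-series identity. The first two steps involve different fibrations, and each needs its own justification in the Grothendieck ring.

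We replace the first three steps by a single lemma. Let $Z_E(t)$ be the generating series for the $R$-submodules of a module $E$ by colength. Let $A$ be either $R$ or $S$, with maximal ideal $\n$. For any finitely generated $A$-module $E$, Lemma \ref{lem:recursion} states that
\[
Z_{A\oplus E}(t)=t\,Z_{\n\oplus E}(t)+Z_{(A/R)\oplus E}(\LL t).
\]
The idea is that a submodule either lies in $\n\oplus E$ or can be moved by an automorphism so as to contain $(1,0)$. In the second case we divide out by $R\cdot(1,0)$. It is essential to allow ambient modules with torsion: taking $A=S$ trades each copy of $S$ for a copy of $S/R\cong k$, until only a Grassmannian is left. The fourth step becomes the fact that a polynomial of degree at most one is determined by two of its values. Beyond Nakayama's lemma, the proof uses only the reduced echelon form of a subspace.

Several ingredients have precedents. The case $A=R$ of the lemma is a one-summand version of the reduction in \cite[Theorem 1.7]{HJ1}, and over a discrete valuation ring it is the familiar recursion for Hermite normal forms. A change of variables that normalizes generators is used in \cite[Lemma 4.4]{HJ1}. A point count expressed as a sum over the lattices between $R^d$ and $S^d$, which is related to our \eqref{eq:base}, appears in \cite[Proposition 2.7]{Obl}. The formula that we prove by induction (Proposition \ref{prop:mixed}) is equivalent to the one in \cite[\S1.4]{HJ3}. Thus the formulas for the cusp are all known. Our contribution is the recursion in the generality above and the derivation of the formulas from it.

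\subsection{Organization and structure of proof}
We fix notation in \S\ref{sec:moduli}, prove the recursion in \S\ref{sec:recursion}, and deduce Theorem \ref{thm:main} in \S\ref{sec:cusp}. In \S\ref{sec:global} we record the consequence for global curves.

\section{Quot schemes and Schubert cells}\label{sec:moduli}

All moduli spaces carry their reduced structures, which does not affect their motives. When we describe points, they may have values in any field extension of $k$, and the extension of scalars is left implicit. In this section and the next, $R$ is any complete Noetherian local $k$-algebra with maximal ideal $\m$ and residue field $k$.

\subsection{Quot schemes of a module}
Let $E$ be a finitely generated $R$-module. By Nakayama's lemma, every submodule of $k$-codimension $n$ contains $\m^nE$. Choose a submodule $E_0\subseteq\m^nE$ of finite codimension. Then $\Quot_n(E)$ is the closed subvariety of $R$-stable subspaces in the Grassmannian of codimension-$n$ subspaces of $E/E_0$. It does not depend on $E_0$. Put
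\[
Z_E(t):=\sum_{n\geq 0}[\Quot_n(E)]\,t^n\in\KVar[[t]].
\]
This notation always refers to $R$-submodules, even when $E$ is a module over a larger ring. For $R=\widehat\OO_{X,p}$ we have $Q^\mot_{d,X,p}(t)=Z_{R^d}(t)$.

\subsection{Schubert cells}
Let $V$ be a vector space with an ordered basis $e_1,\dots,e_N$. The \textbf{pivot} of a nonzero vector is the index of its first nonzero coordinate. The pivots of a subspace are the pivots of its nonzero vectors. For $J\subseteq\{1,\dots,N\}$, let $\Omega_J$ be the \textbf{Schubert cell} of subspaces whose set of pivots is the complement of $J$, and put
\[
C_J:=\Span\{e_j:j\in J\},\qquad \inv(J):=\#\{(i,j):1\leq i<j\leq N,\ i\notin J,\ j\in J\}.
\]
The cells with $|J|=n$ are locally closed, and they partition the Grassmannian of codimension-$n$ subspaces. Each $M\in\Omega_J$ is a complement to $C_J$ and has a unique reduced echelon basis
\[
e_i+\sum_{j\in J,\ j>i}c_{ij}e_j\qquad(i\notin J).
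\]
The coefficients $c_{ij}$ identify $\Omega_J$ with $\A^{\inv(J)}$. Every subspace of the $R$-module $k^d=(R/\m)^d$ is a submodule, so
\begin{equation}\label{eq:grass}
Z_{k^d}(t)=\sum_{j=0}^d\qbinom{d}{j}t^j=\sum_{J\subseteq\{1,\dots,d\}}\LL^{\inv(J)}t^{|J|}.
\end{equation}

Call a linear map $g\colon V\to V$ \textbf{unitriangular} if $g(e_i)-e_i\in\Span\{e_j:j>i\}$ for all $i$. Such a map is invertible and preserves the pivot of each nonzero vector. Hence it maps each $\Omega_J$ onto itself.

\section{Removing a summand}\label{sec:recursion}

\begin{lemma}\label{lem:recursion}
Let $A\supseteq R$ be a commutative local ring, finite over $R$, with maximal ideal $\n$ and residue field $k$. For every finitely generated $A$-module $E$,
\begin{equation}\label{eq:recursion}
Z_{A\oplus E}(t)=t\,Z_{\n\oplus E}(t)+Z_{(A/R)\oplus E}(\LL t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\geq 0$. We realize $\Quot_n(A\oplus E)$ in the Grassmannian of
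\[
V=\bar A\oplus\bar E,\qquad \bar A=A/\m^{n+1}A,\quad \bar E=E/\m^{n+1}E.
\]
Let $\bar\n$ be the maximal ideal of $\bar A$, and put $e=(1,0)$ and $V'=\bar\n\oplus\bar E$. Thus $V=ke\oplus V'$ as a vector space. Consider the loci
\[
U=\{M\in\Quot_n(A\oplus E):M\not\subseteq V'\},\qquad Y=\{M\in\Quot_n(A\oplus E):e\in M\}.
\]
The locus $U$ is open, and its complement is $\Quot_{n-1}(\n\oplus E)$, understood to be empty if $n=0$. The locus $Y\subseteq U$ is closed, and dividing out by $Re$ identifies it with $\Quot_n((A/R)\oplus E)$. So the $t^n$-coefficient of \eqref{eq:recursion} is the assertion
\begin{equation}\label{eq:UY}
[U]=\LL^n[Y].
\end{equation}

Since $V$ is an $\bar A$-module, each $w\in V'$ defines an $A$-linear map
\[
g_w\colon V\to V,\qquad g_w(a,v)=(a,v)+aw,
\]
and $g_w(e)=e+w$. Choose an ordered basis of $V$ by listing $e_1=e$, then lifts of bases of $\bar\n/\bar\n^2,\ \bar\n^2/\bar\n^3,\dots$ in this order, and finally a basis of $\bar E$. The map $g_w-\mathrm{id}$ kills $\bar E$ and sends $\bar\n^i$ into $\bar\n^{i+1}\oplus\bar E$ for all $i\geq 0$. Hence $g_w$ is unitriangular. In particular, $g_w$ and its inverse preserve both $R$-stability and the Schubert cells, and their matrix entries are polynomials in $w$.

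The hyperplane $V'$ is spanned by the basis vectors other than $e_1$. So $U$ is the disjoint union of the pieces $U\cap\Omega_J$ with $|J|=n$ and $1\notin J$. Fix such a $J$, and note that $C_J\subseteq V'$. Each $M\in\Omega_J$ contains exactly one vector of the form $e+w(M)$ with $w(M)\in C_J$. This is the first vector of its reduced echelon basis, so $M\mapsto w(M)$ is a morphism. We therefore have morphisms
\begin{align*}
(Y\cap\Omega_J)\times C_J&\longrightarrow U\cap\Omega_J, & (M_0,w)&\longmapsto g_wM_0,\\
U\cap\Omega_J&\longrightarrow (Y\cap\Omega_J)\times C_J, & M&\longmapsto\bigl(g_{w(M)}^{-1}M,\ w(M)\bigr).
\end{align*}
The second has the stated target because $g_{w(M)}^{-1}$ sends $e+w(M)$ to $e$. They are mutually inverse because $g_wM_0$ contains $e+w$, which forces $w(g_wM_0)=w$. Since $C_J\cong\A^n$, summing over $J$ gives \eqref{eq:UY}.
\end{proof}

\begin{example}\label{eg:smooth}
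Take $A=R=k[[T]]$, so that $\n\cong R$. The lemma gives $(1-t)Z_{R^d}(t)=Z_{R^{d-1}}(\LL t)$ for $d\geq 1$. This recovers the formula $Z_{R^d}(t)=1/(t;\LL)_d$ for a smooth point.
\end{example}

\section{Explicit computation for the cusp}\label{sec:cusp}

Now let $R=k[[T^2,T^3]]$ and $S=k[[T]]$. Their maximal ideals are $T^2S$ and $TS$, and both are isomorphic to $S$ as $R$-modules. Also $S/R\cong k$ as an $R$-module. Lemma \ref{lem:recursion} with $A=R$ and with $A=S$ therefore reads
\begin{alignat}{2}
Z_{R\oplus E}(t)&=t\,Z_{S\oplus E}(t)+Z_E(\LL t)&\qquad&\text{for finitely generated $R$-modules $E$},\label{eq:R}\\
(1-t)\,Z_{S\oplus E}(t)&=Z_{k\oplus E}(\LL t)&&\text{for finitely generated $S$-modules $E$}.\label{eq:S}
\end{alignat}
For $a,b\geq 0$, define
\[
N_{a,b}(t):=(t;\LL)_{a+b}\,Z_{S^a\oplus R^b}(t),
\]
so that $\NQ^\mot_{d,X,p}(t)=N_{0,d}(t)$.

Since $k=S/TS$ is an $S$-module, we may apply \eqref{eq:S} $d$ times in succession:
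\[
Z_{S^d}(t)=\frac{Z_{S^{d-1}\oplus k}(\LL t)}{1-t}=\frac{Z_{S^{d-2}\oplus k^2}(\LL^2t)}{(1-t)(1-\LL t)}=\dots=\frac{Z_{k^d}(\LL^dt)}{(t;\LL)_d}.
\]
In other words,
\begin{equation}\label{eq:base}
N_{d,0}(t)=Z_{k^d}(\LL^dt).
\end{equation}
For $b\geq 1$, take $E=S^a\oplus R^{b-1}$ in \eqref{eq:R} and multiply by $(t;\LL)_{a+b}=(1-t)(\LL t;\LL)_{a+b-1}$. This gives
\begin{equation}\label{eq:step}
N_{a,b}(t)=t\,N_{a+1,b-1}(t)+(1-t)\,N_{a,b-1}(\LL t).
\end{equation}
Together, \eqref{eq:base} and \eqref{eq:step} already show that every $N_{a,b}(t)$ is a polynomial in $\LL$ and $t$. To solve the recursion, we give each index in \eqref{eq:grass} its own variable:
\[
P_d(z_1,\dots,z_d):=\sum_{J\subseteq\{1,\dots,d\}}\LL^{\inv(J)}\prod_{j\in J}z_j.
\]

\begin{proposition}\label{prop:mixed}
Let $a,b\geq 0$, and put $d=a+b$ and $u=\LL^dt$. Then
\[
N_{a,b}(t)=P_d(\underbrace{u,\dots,u}_{a},\underbrace{tu,\dots,tu}_{b}).
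\]
\end{proposition}

\begin{proof}
We use induction on $b$, for all $a$ at once. The case $b=0$ is \eqref{eq:base} combined with \eqref{eq:grass}. For $b\geq 1$, put
\[
f(z)=P_d(\underbrace{u,\dots,u}_{a},z,\underbrace{tu,\dots,tu}_{b-1}).
\]
We must show that $N_{a,b}(t)=f(tu)$. By induction, $f(u)=N_{a+1,b-1}(t)$.

The value $f(0)$ is the sum over the sets $J$ that omit the index $a+1$. Deleting this index lowers $\inv(J)$ by one for each element of $J$ that comes after it. Hence
\[
f(0)=P_{d-1}(\underbrace{u,\dots,u}_{a},\underbrace{\LL tu,\dots,\LL tu}_{b-1})=N_{a,b-1}(\LL t),
\]
where the last equality holds by induction, because $\LL^{d-1}\cdot\LL t=u$.

Finally, $f$ has degree at most one in $z$, so $f(tu)=t\,f(u)+(1-t)\,f(0)$. By \eqref{eq:step}, this equals $N_{a,b}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:mixed} with $a=0$, together with \eqref{eq:grass}, gives
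\[
\NQ^\mot_{d,X,p}(t)=P_d(\LL^dt^2,\dots,\LL^dt^2)=\sum_{j=0}^d\qbinom{d}{j}\LL^{dj}t^{2j}.
\]
This is \eqref{eq:main}, and (a) and (c) can be read off from it. For (b), the symmetry $\qbinom{d}{j}=\qbinom{d}{d-j}$ gives
\[
\LL^{d^2}t^{2d}\,\NQ^\mot_{d,X,p}(\LL^{-d}t^{-1})=\sum_{j=0}^d\qbinom{d}{j}\LL^{d(d-j)}t^{2(d-j)}=\NQ^\mot_{d,X,p}(t).\qedhere
\]
\end{proof}

\begin{remark}
The series $H^\mot_{d,X,p}(t)$ of \cite{HJ1} counts the submodules of $\m^{\oplus d}\cong S^d$. So \eqref{eq:base} also proves \cite[Theorem 1.8]{HJ1}. The identity $N_{0,d}(t)=N_{d,0}(t^2)$, first observed there for $d\leq 3$, arises here one summand at a time: replacing a copy of $S$ by a copy of $R$ multiplies one argument of $P_d$ by $t$.
\end{remark}

\section{Curves with cusps}\label{sec:global}

For a curve $X$, let $\Quot_{d,n}(X)$ classify all length-$n$ quotients of $\OO_X^{\oplus d}$, and let $Q^\mot_{d,X}(t)$ be the generating series of its motives.

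\begin{corollary}
Let $X$ be a curve over $k$ that is smooth away from cusps at the $k$-points $p_1,\dots,p_r$, and let $\widetilde X$ be its normalization. Then
\[
Q^\mot_{d,X}(t)=\Biggl(\sum_{j=0}^d\qbinom{d}{j}\LL^{dj}t^{2j}\Biggr)^{r}\,Q^\mot_{d,\widetilde X}(t).
\]
\end{corollary}

\begin{proof}
Let $X^\circ=X\setminus\{p_1,\dots,p_r\}$. Taking direct sums of quotients with disjoint supports defines a morphism
\[
\bigsqcup_{n_0+\dots+n_r=n}\Quot_{d,n_0}(X^\circ)\times\prod_{i=1}^r\Quot_{d,n_i}(X,p_i)\longrightarrow\Quot_{d,n}(X).
\]
It is bijective on points over every field extension of $k$, so its source and target have the same motive. Thus $Q^\mot_{d,X}=Q^\mot_{d,X^\circ}\prod_iQ^\mot_{d,X,p_i}$. The curve $\widetilde X$ is the union of $X^\circ$ and $r$ smooth $k$-points. The same argument and Example \ref{eg:smooth} give $Q^\mot_{d,\widetilde X}=Q^\mot_{d,X^\circ}/(t;\LL)_d^{\,r}$. Now apply Theorem \ref{thm:main}.
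\end{proof}

Each cusp raises the arithmetic genus by one. So the corollary and Theorem \ref{thm:main}(b) reduce the global rationality and functional equation of \cite[Conjecture 1.4]{HJ1} for $X$ to the known statements for the smooth curve $\widetilde X$ (see \cite{Bif,Kap}).

\end{document}
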